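\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\ty}{\operatorname{ty}}

\title{Cyclic order preserving full groups of Markov shifts\\
and the Andrews--Curtis conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an irreducible matrix $A$ with entries in $\{0,1\}$, Matsumoto and Matui
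defined a subgroup $T_A$ of the continuous full group $\Gamma_A$ which
generalizes Thompson's group $T$. We study the isomorphism problem for these
groups. Under a homogeneity condition, we show that $T_A\cong T_B$ if and only
if $A$ and $B$ are related by a finite chain of elementary moves. It follows
that $T_A$ determines the stable Andrews--Curtis class of a balanced
presentation which lifts the matrix $A-\id$ to a free group. Conversely, for
every balanced presentation $P$ we construct a matrix $A(P)$ such that
$T_{A(P)}$ is a complete invariant of the oriented stable Andrews--Curtis class
of $P$. Hence the isomorphism problem for the groups $T_A$ is undecidable, and
the stable Andrews--Curtis conjecture is equivalent to the assertion that a
certain family of finitely presented simple groups has exactly two isomorphism
classes.
\end{abstract}

Primary 20F65, 37B10; Secondary 20F05, 20F10, 20E32, 57K20

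\section{Introduction}

Thompson's groups $F\subset T\subset V$ were extended by G. Higman and
K. S. Brown to triples $F_{N,r}\subset T_{N,r}\subset V_{N,r}$ of finitely
presented groups (\cite{Brown}, \cite{CFP}). A further extension comes from
symbolic dynamics. Let $A$ be an irreducible $N\times N$ matrix with entries in
$\{0,1\}$ which is not a permutation matrix, and let $X_A$ be its one-sided
shift space. The homeomorphisms of $X_A$ which locally replace one prefix by
another form the continuous full group $\Gamma_A$. Through the work of
K. Matsumoto and H. Matui, these groups are classified by linear algebra.

\begin{theorem}[\cite{Matsumoto}, \cite{MM14}, \cite{Matui}]\label{thm:known}
Let $A$ and $B$ be such matrices, of sizes $N$ and $M$. Then
$\Gamma_A\cong\Gamma_B$ if and only if $\det(\id-A)=\det(\id-B)$ and there is
an isomorphism $\Z^N/(\id-A^t)\Z^N\to\Z^M/(\id-B^t)\Z^M$ which preserves the
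class of $(1,\dots,1)$.
\end{theorem}

In the last section of \cite{MM17}, the same authors used the lexicographic
order of $X_A$ to define subgroups $F_A\subset T_A\subset\Gamma_A$. The group
$T_A$ consists of the elements which preserve the cyclic order. In this paper,
we look for the counterpart of Theorem \ref{thm:known} for $T_A$. We will find
that the place of linear algebra is taken by the Andrews--Curtis theory of
group presentations.

The order allows us to read each row of $A$ as a word. Put
\begin{equation}\label{eq:PA}
P_A=\bigl\langle x_1,\dots,x_N \bigm|
x_1^{A(i,1)}x_2^{A(i,2)}\cdots x_N^{A(i,N)}=x_i,\quad i=1,\dots,N\bigr\rangle .
\end{equation}
This presentation is balanced, that is, it has as many relators as generators.
We call $A$ \emph{homogeneous} if the semigroup presented by \eqref{eq:PA} is a
group in which $x_1x_2\cdots x_N$ is central. Brown's groups $T_{N,r}$ come
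from homogeneous matrices.

Two presentations are \emph{stably Andrews--Curtis equivalent} if they are
related by the following operations: multiplying a relator by another one,
inverting or conjugating a relator, applying an automorphism of the free group,
and adding or deleting a generator $y$ together with the relator $y$.
Equivalently, their $2$-complexes are related by a $3$-deformation
(\cite{Wright}, \cite{HMS}). The stable Andrews--Curtis conjecture asserts that
every balanced presentation of the trivial group is equivalent to the empty
presentation (\cite{AC}). For balanced presentations we will use an oriented
version $\approx$ of this relation. Each stable Andrews--Curtis class splits
into at most two oriented classes. The relation $\approx$ preserves an integer
$d(P)$, and $d(P_A)=\det(\id-A)$. See Section 3 for the definitions.

\begin{theorem}[Theorem \ref{thm:moves}]\label{thm:A}
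Let $A$ and $B$ be homogeneous. Then $T_A\cong T_B$ if and only if $A$ is
related to $B$, or to its mirror image, by a finite chain of the elementary
moves of Section 4. In this case $P_A\approx P_B$.
\end{theorem}

The main result says that every oriented class occurs, and that $T_A$ sees
exactly this class when $A$ is suitably chosen.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:B}
From a balanced presentation $P$ one can compute a homogeneous matrix $A(P)$
with $P_{A(P)}\approx P$, in such a way that for all $P$ and $Q$
\begin{equation*}
T_{A(P)}\cong T_{A(Q)}\quad\text{if and only if}\quad P\approx Q .
\end{equation*}
\end{theorem}

By Theorem \ref{thm:known}, the larger group $\Gamma_{A(P)}$ only remembers
$d(P)$ and the abelianization of the presented group. We obtain the following
consequences.

\begin{theorem}[Theorems \ref{thm:AC} and \ref{thm:undec}]\label{thm:C}
\mbox{}
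\begin{enumerate}
\item If $P$ is a balanced presentation of the trivial group, then $T_{A(P)}$
is a simple group of type $F_\infty$. The stable Andrews--Curtis conjecture
holds if and only if these groups form exactly two isomorphism classes.
\item There is a homogeneous matrix $B$ such that no algorithm decides, for a
given homogeneous matrix $A$, whether $T_A\cong T_B$.
\end{enumerate}
\end{theorem}

We do not decide the conjecture. We also note that some choice of matrices is
needed in Theorem \ref{thm:B}. The condition $P_A\approx P_B$ does not imply
$T_A\cong T_B$ for all homogeneous matrices, even for presentations of the
trivial group (Proposition \ref{prop:notT}).

Theorem \ref{thm:A} is an ordered analogue of the decomposition theorems of
R. F. Williams \cite{Williams} and of W. Parry and D. Sullivan \cite{PS}. Its
proof combines their method of splitting and amalgamation with M. Rubin's
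reconstruction theorem \cite{Rubin}. Theorem \ref{thm:B} is modelled on
J. Franks' classification up to flow equivalence \cite{Franks} and on its
version over group rings due to M. Boyle and M. C. Sullivan \cite{BS}. As in
those papers, the difficulty is to realize an algebraic equivalence by positive
moves. Here the moves take place in a free group, and we create the missing
inverses by means of Zimin words \cite{Zimin} and a separating letter, a device
from the theory of one-relation monoids (\cite{AO}). The groups $F_A$ are
diagram groups in the sense of V. S. Guba and M. V. Sapir \cite{GS97}, and the
invariance of such groups under moves of the kind used here is a special case
of their theory of directed $2$-complexes \cite{GS06}. For recent results on
the finiteness properties of related subgroups of $F$, see \cite{Golan}.

Throughout the paper, $\A^+$ denotes the set of nonempty words over a finite
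set $\A$, and $\mathbb{F}(\A)$ denotes the free group on $\A$.

\section{Preliminaries}

A \emph{substitution} on a finite set $\A$ is a map $\sigma:\A\to\A^+$,
extended to words, such that
\begin{equation}\label{eq:nondeg}
\sigma^n(a)\ne a\qquad\text{for all } a\in\A,\ n\ge1 .
\end{equation}
An \emph{edge} from $a$ is a pair $(a,i)$ with $1\le i\le|\sigma(a)|$. It leads
to the $i$th letter of $\sigma(a)$. Let $X_a$ be the space of infinite paths
from $a$, with the lexicographic order. By \eqref{eq:nondeg} it is a Cantor
set. For a word $w=a_1\cdots a_k$, let $X_w$ be the ordered disjoint union of
$X_{a_1},\dots,X_{a_k}$.

A \emph{cone} in $X_w$ is a finite path $\alpha$ which starts in one of the
summands. Its length is $|\alpha|$, and its last letter $\ty(\alpha)$ is called
its \emph{type}. We identify $\alpha$ with the embedding
$X_{\ty(\alpha)}\to X_w$, $x\mapsto\alpha x$, whose image is a clopen interval.
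If the images of two cones meet, then one of the cones is a prefix of the
other. A \emph{$\sigma$-map} is a homeomorphism between clopen subsets of $X_w$
and $X_{w'}$ which is locally of the form $\alpha'\alpha^{-1}$ for cones
$\alpha,\alpha'$ of the same type. We call $|\alpha'|-|\alpha|$ its \emph{lag}.

Let $S_\sigma$ be the semigroup $\langle\A\mid a=\sigma(a),\ a\in\A\rangle$.

\begin{lemma}\label{lem:basic}
\mbox{}
\begin{enumerate}
\item The lag of a $\sigma$-map is a well-defined locally constant function.
Two cones of the same type which agree on a nonempty open set are equal.
\item If $\gamma$ is a $\sigma$-map, then $\gamma\alpha$ is a cone for every
sufficiently long cone $\alpha$ in the domain of $\gamma$.
\item Two words $w,w'$ are equal in $S_\sigma$ if and only if there is an order
preserving $\sigma$-map from $X_w$ onto $X_{w'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
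(i) A nonempty open set is uncountable, so it contains a path $x$ which is not
eventually periodic. The lag near $x$ is determined by $x$ and its image. For
the second assertion, the two cones have the same length and their images meet.

(ii) follows from compactness.

(iii) Replacing a letter $a$ of $w$ by $\sigma(a)$ gives a canonical order
preserving $\sigma$-map. Conversely, an order preserving $\sigma$-map matches a
partition of $X_w$ into cones with a partition of $X_{w'}$ into cones. The
common word of types is obtained from both $w$ and $w'$ by such replacements.
\end{proof}

\begin{definition}
A \emph{rooted substitution} is a pair $(\sigma,\omega)$ with $\omega\in\A^+$.
We denote by $T(\sigma,\omega)$ (resp. $F(\sigma,\omega)$) the group of
$\sigma$-maps from $X_\omega$ onto itself which preserve the cyclic order
(resp. the order). The pair is \emph{homogeneous} if $S_\sigma$ is a group and
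$\omega$ is central in it. Its \emph{mirror image}
$(\sigma^{\rev},\omega^{\rev})$ is obtained by reversing all words.
\end{definition}

For a matrix $A$ as in the introduction, let $\sigma(i)$ be the increasing list
of the $j$ with $A(i,j)=1$, and let $\omega=12\cdots N$. Then $X_\omega=X_A$,
the $\sigma$-maps of $X_\omega$ onto itself form $\Gamma_A$, and
$T(\sigma,\omega)=T_A$. We identify $A$ with this rooted substitution. Brown's
group $T_{N,r}$ is $T(\sigma,x^r)$ for $\sigma(x)=x^N$.

A \emph{gap} of $X_\omega$ is a pair of points which are adjacent in the cyclic
order. Collapsing every gap to a point gives a circle $C_\omega$, on which
$T(\sigma,\omega)$ acts faithfully. An \emph{arc} is a nonempty clopen interval
$I\ne X_\omega$ for the cyclic order, ordered starting from its first point. If
we cut $I$ into cones and multiply their types, we get an element
$[I]\in S_\sigma$. By Lemma \ref{lem:basic} (iii), $[I]=[I']$ if and only if
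there is an order preserving $\sigma$-map from $I$ onto $I'$. We write
$I=I_1I_2$ for a decomposition into consecutive arcs.

\begin{lemma}\label{lem:homog}
Let $(\sigma,\omega)$ be homogeneous.
\begin{enumerate}
\item For every arc $I$ and every $g\in S_\sigma$, there is a decomposition
$I=I_1I_2$ with $[I_1]=g$.
\item Every order preserving $\sigma$-map between two arcs extends to an
element of $T(\sigma,\omega)$. In particular $T(\sigma,\omega)$ is transitive
on the gaps.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $[I]=gg'$ in $S_\sigma$ and apply Lemma \ref{lem:basic} (iii).

(ii) For an arc $I$ with complement $I^c$, the product $[I][I^c]$ is conjugate
to $\omega$, and hence equal to $\omega$. So $[I]=[I']$ implies
$[I^c]=[I'^c]$. By (i), arcs of the same class start at any two given gaps.
\end{proof}

\section{Balanced presentations}

We write a balanced presentation as a family $P=(r_x)_{x\in\X}$ of elements of
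$\mathbb{F}(\X)$, indexed by the finite set of generators.

\begin{definition}
The \emph{oriented equivalence} $\approx$ is generated by the following moves
and their inverses.
\begin{itemize}
\item[(E)] Multiply one relator, on either side, by an element of the normal
closure of the other relators.
\item[(S)] Add a new generator $y$ with the relator $r_y=wy^{-1}$, where
$w\in\mathbb{F}(\X)$.
\end{itemize}
We denote by $P^-$ the presentation obtained from $P$ by adding a new generator
$y$ with $r_y=y$. We put $d(P)=\det(-M)$, where $M(x,x')$ is the exponent sum
of $x'$ in $r_x$.
\end{definition}

The presented group and $d(P)$ are invariants of $\approx$, and
$d(P^-)=-d(P)$. If $P\approx Q$, then $P^-\approx Q^-$. The next lemma is a
version of Whitehead's lemma.

\begin{lemma}\label{lem:AC}
\mbox{}
\begin{enumerate}
\item For $x\ne y$ and $g\in\mathbb{F}(\X)$, the replacement of $(r_x,r_y)$ by
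$(g^{-1}r_y^{-1}g,\ gr_xg^{-1})$ is a composition of three moves \textup{(E)}.
\item The oriented class of $P$ does not change if we rename a generator,
invert two relators, conjugate a relator, or substitute $xw$ or $wx$ for $x$ in
all relators, where $w$ does not involve $x$.
\item If we invert one relator, or substitute $x^{-1}$ for $x$ in all relators,
we obtain a presentation in the oriented class of $P^-$.
\item $P$ and $Q$ are stably Andrews--Curtis equivalent if and only if
$P\approx Q$ or $P\approx Q^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The three moves are
\begin{equation*}
(r_x,r_y)\to(r_x,\ r_ygr_xg^{-1})\to(g^{-1}r_y^{-1}g,\ r_ygr_xg^{-1})
\to(g^{-1}r_y^{-1}g,\ gr_xg^{-1}).
\end{equation*}

(ii) Applying (i) twice with $g=1$ inverts two relators. By combining this with
(i), we can also pass from $(r_x,r_y)$ to $(gr_xg^{-1},g^{-1}r_yg)$.

Let $w$ not involve $x$. Add a generator $x'$ with the relator
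$w^{-1}xwx'^{-1}$, and use (E) to replace $x$ by $wx'w^{-1}$ in the old
relators. Apply (i) to $(r_x,r_{x'})$ with $g=w^{-1}$. Now
$r_x=wx'w^{-1}x^{-1}$, and $x$ can be deleted. For $w=1$ we have renamed $x$.
In general we have substituted $wxw^{-1}$ for $x$ and then replaced $r_x$ by
$w^{-1}r_xw$.

Fix a generator $x_1$, and do this with $w=x_1^{\pm1}$ for every $x\ne x_1$.
The total substitution is conjugation by $w$. So the only net effect is that
$r_{x_1}$ is conjugated by $x_1^{\pm1}$. By the first paragraph, any relator can
therefore be conjugated by any generator, and hence by any word.

The same procedure with the new relator $xw^{-1}x'^{-1}$ and $g=1$ substitutes
$xw$ for $x$. The substitution of $wx$ is a composition of the previous ones.

(iii) Invert $r_x$, add $y$ with $r_y=y^{-1}$, and invert both $r_x$ and $r_y$.
The result is $P^-$. For the second assertion, follow the above procedure with
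the new relator $x^{-1}x'^{-1}$ and $g=1$. It gives $r_x=x'x$. After inverting
$r_x$ and $r_{x'}$ and conjugating $r_x$, we can delete $x$.

(iv) The moves (E) and (S) are compositions of the operations listed in the
introduction. By (i)--(iii), each of those operations, as well as a reindexing
of the relators, takes $P$ into the class of $P$ or of $P^-$. Finally
$(P^-)^-\approx P$ by (ii).
\end{proof}

For a substitution $\sigma$ we put $P_\sigma=(\sigma(a)a^{-1})_{a\in\A}$. For a
matrix $A$ this is the presentation $P_A$, and $d(P_A)=\det(\id-A)$.

\begin{lemma}\label{lem:mirror}
$P_{\sigma^{\rev}}\approx P_\sigma$.
\end{lemma}
\begin{proof}
Substitute $a^{-1}$ for every $a\in\A$. The relator $\sigma^{\rev}(a)a^{-1}$
becomes $\sigma(a)^{-1}a$, which is conjugate to the inverse of
$\sigma(a)a^{-1}$. So we need as many inversions of relators as of generators,
and Lemma \ref{lem:AC} applies.
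\end{proof}

\section{Elementary moves}

\begin{definition}
The \emph{elementary moves} on a rooted substitution $(\sigma,\omega)$ are the
following operations, their inverses, and the renaming of letters.
\begin{itemize}
\item[(I)] Add a new letter $u$, where $\sigma(u)$ is any nonempty word in the
old letters.
\item[(II)] For $u\ne v$, replace one occurrence of $u$ in $\sigma(v)$ by
$\sigma(u)$.
\item[(III)] Replace one occurrence of $u$ in $\omega$ by $\sigma(u)$.
\end{itemize}
We write $\sim$ for the equivalence relation which they generate.
\end{definition}

Condition \eqref{eq:nondeg} says that there is no cycle of letters whose images
have length one. The moves neither create nor destroy the existence of such a
cycle.

\begin{lemma}\label{lem:invariance}
If $(\sigma,\omega)\sim(\tau,\omega')$, then there is an order preserving
homeomorphism between their spaces which conjugates the $\sigma$-maps onto the
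$\tau$-maps. In particular $T(\sigma,\omega)\cong T(\tau,\omega')$. Moreover
$P_\sigma\approx P_\tau$.
\end{lemma}
\begin{proof}
The moves (I) and (II) act on $P_\sigma$ as (S) and (E). The first assertion is
clear for (I) and (III). For (II), let $e$ be the edge from $v$ which
corresponds to the chosen occurrence of $u$. The edges of $\tau$ are the edges
of $\sigma$ other than $e$, together with the paths $ee'$. Since $u\ne v$, the
edge $e$ is never followed by $e$. So the infinite paths of $\sigma$ and of
$\tau$ correspond in an order preserving way, and the $\tau$-cones are the
$\sigma$-cones which do not end with $e$. Hence every $\tau$-map is a
$\sigma$-map. Conversely, if $\alpha$ or $\alpha'$ ends with $e$, then
$\alpha'\alpha^{-1}$ is the union of the $\tau$-maps
$(\alpha'e')(\alpha e')^{-1}$, where $e'$ runs over the edges from $u$.
\end{proof}

We will use three compositions of elementary moves.

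\emph{Elimination.} If $u$ does not occur in $\sigma(u)$, we substitute
$\sigma(u)$ for $u$ everywhere and delete $u$.

\emph{Amalgamation.} If $\sigma(u)=\sigma(v)$ and $u\ne v$, we replace
$\sigma(u)$ by $v$, using the inverse of (II), and eliminate $u$.

\emph{Splitting.} If $\sigma(u)=w'w''$ with $w',w''$ nonempty, we add letters
$u',u''$ with images $w',w''$, replace $\sigma(u)$ by $u'u''$, and eliminate
$u$.

For a path $\mu$ from $a$ to $b$, let $\varphi_\mu:X_b\to X_a$ be the
corresponding cone. Let $E$ be a finite set of pairs of adjacent points of the
ordered sets $X_a$, $a\in\A$. We call $E$ \emph{admissible} if each of its
members either separates the images of two maps $\varphi_e$, where $e$ is an
edge, or is the image of a member of $E$ under some $\varphi_e$. The set $E$
cuts the spaces $X_a$ into finitely many intervals, which we take as letters.
If $E$ is admissible, each letter $p$ is a union of consecutive intervals
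$\varphi_{e_1}(q_1),\dots,\varphi_{e_k}(q_k)$, where the $q_i$ are letters. We
put $\sigma_E(p)=q_1\cdots q_k$. Let $\omega_E$ be the list of the intervals
into which $X_\omega$ is cut.

\begin{lemma}\label{lem:cut}
If $E$ is admissible, then $(\sigma_E,\omega_E)\sim(\sigma,\omega)$.
\end{lemma}
\begin{proof}
We use induction on $|E|$. Choose a member of $E$ whose two paths have a longest
common prefix, and let $E'$ consist of the other members. Then $E'$ is
admissible. The chosen pair lies in a letter $p$ of $\sigma_{E'}$, and it
separates two consecutive intervals in the decomposition which defines
$\sigma_{E'}(p)$. So $(\sigma_E,\omega_E)$ is a splitting of
$(\sigma_{E'},\omega_{E'})$.
\end{proof}

\section{Isomorphisms among the groups $T(\sigma,\omega)$}

In this section $(\sigma,\omega)$ and $(\tau,\omega')$ are homogeneous. We
write $X_w$ for the spaces of $\sigma$ and $Y_w$ for those of $\tau$.

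We need Rubin's theorem (\cite{Rubin}, see also \cite{BEM}). Let a group $G$
act faithfully on a locally compact Hausdorff space without isolated points.
The action is \emph{locally dense} if, for every open set $U$ and every
$x\in U$, the orbit of $x$ under the elements supported in $U$ is dense in a
neighborhood of $x$. The theorem says that every isomorphism between two groups
with locally dense actions is induced by a unique homeomorphism of the spaces.

\begin{lemma}\label{lem:spatial}
Suppose that $T(\sigma,\omega)\cong T(\tau,\omega')$. After possibly replacing
$(\tau,\omega')$ by its mirror image, there is an order preserving
homeomorphism $h:X_\omega\to Y_{\omega'}$ which conjugates the $\sigma$-maps
onto the $\tau$-maps.
\end{lemma}
\begin{proof}
We first check that the action on $C_\omega$ is locally dense. Let $U$ be a
proper open interval of $C_\omega$, let $x\in U$, and let $U_0\subset U$ be open
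and nonempty. Choose an arc $I=I_1I_2I_3$ over $U$ which contains an arc over
$U_0$, and such that $I_2$ covers a neighborhood of $x$. By Lemma
\ref{lem:homog} (i) we can write $I=I_1'I_2'I_3'$ with $I_2'$ over $U_0$,
$[I_1']=[I_1]$ and $[I_2']=[I_2]$. Then also $[I_3']=[I_3]$. So an element
supported in $I$ moves $x$ into $U_0$. By Rubin's theorem, the isomorphism is
induced by a homeomorphism between the two circles.

We claim that $x\in C_\omega$ is a gap if and only if some element of
$T(\sigma,\omega)$ is the identity on one side of $x$, but on no neighborhood of
$x$. If $x$ is not a gap, then every element has the form $\alpha'\alpha^{-1}$
on a neighborhood of $x$, and Lemma \ref{lem:basic} (i) rules out such behavior.
Let $x$ be a gap. The path to the right of $x$ eventually uses only leftmost
edges, and so is eventually periodic. Hence there are distinct cones
$\alpha,\alpha'$ of the same type whose images both start at $x$. Choose an arc
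which starts at $x$ and properly contains both images. By cancellation in
$S_\sigma$, the map $\alpha'\alpha^{-1}$ extends to an element supported in this
arc. This proves the claim.

Thus the homeomorphism of circles preserves the gaps, and it lifts to a
homeomorphism $h:X_\omega\to Y_{\omega'}$ which preserves or reverses the cyclic
order. In the second case we pass to the mirror image. Since $T(\tau,\omega')$
is transitive on the gaps, we may assume that $h$ preserves the linear order.
By Lemma \ref{lem:homog} (ii), a $\sigma$-map is locally the restriction of an
element of $T(\sigma,\omega)$, and the same holds for $\tau$. The assertion
follows.
\end{proof}

Fix such an $h$. For each letter $a$ of $\sigma$, choose an order preserving
$\sigma$-map from $X_a$ onto an interval of $X_\omega$, which exists by Lemma
\ref{lem:homog} (i). Follow it by $h$, and then by an order preserving
$\tau$-map onto a space $Y_{w_a}$. We use this composition to identify
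\begin{equation*}
X_a=Y_{w_a},\qquad a\in\A .
\end{equation*}
Between these spaces, the $\sigma$-maps and the $\tau$-maps are now the same.
If $\omega=a_1\cdots a_k$, then $w_{a_1}\cdots w_{a_k}=\omega'$ in $S_\tau$ by
Lemma \ref{lem:basic} (iii). For the rest of the section, the words cone, type
and lag refer to $\tau$, and the cones of $\sigma$ are written $\varphi_\mu$.

Let $\K$ be the set of cones $\alpha$ in the spaces $X_a$ such that
$\varphi_\mu\alpha$ is a cone for every $\sigma$-path $\mu$ ending at $a$. The
set $\K$ is closed under extending a cone and under the maps
$\alpha\mapsto\varphi_e\alpha$.

\begin{lemma}\label{lem:deep}
Every sufficiently long cone belongs to $\K$.
\end{lemma}
\begin{proof}
For a $\sigma$-path $x=\varphi_e(x')$, let $c(x)$ be the lag of $\varphi_e$ at
$x'$. This function depends only on the first $m$ edges of $x$, for some
$m\ge2$. Consider the finite graph whose vertices and edges are the
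$\sigma$-paths of lengths $m-1$ and $m$, and regard $c$ as a weight on its
edges. The lag of $\varphi_\mu$ at any point is the weight of a walk in this
graph.

The weight of a closed walk is the lag of some $\varphi_\nu$ at its fixed point
$x=\nu\nu\nu\cdots$. Write $\varphi_\nu=\alpha'\alpha^{-1}$ near $x$. The images
of $\alpha$ and $\alpha'$ both contain $x$. If $|\alpha'|\le|\alpha|$, then the
image of $\alpha$ is contained in its own image under $\varphi_\nu$. It is then
contained in the image of $\varphi_\nu^n$ for all $n$, which is impossible
because these images shrink to $x$. So closed walks have positive weight. By
removing closed walks from an arbitrary walk, we see that the lags of all the
maps $\varphi_\mu$ are bounded below by a constant $-C\le0$.

Choose $D$ such that $\varphi_e\alpha$ is a cone for every edge $e$ and every
cone $\alpha$ in its domain with $|\alpha|\ge D$. If $|\alpha|\ge D+C$, then
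induction on the length of $\mu$ shows that $\varphi_\mu\alpha$ is a cone of
length at least $D$.
\end{proof}

\begin{proposition}\label{prop:decomp}
In the above situation, $(\sigma,\omega)\sim(\tau,\omega')$.
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $\PP$ be the set of cones in $\K$ which have no proper prefix
in $\K$. By Lemma \ref{lem:deep} it is finite, and its images partition the
spaces $X_a$. The cones $\varphi_eq$, $q\in\PP$, also partition these spaces.
They belong to $\K$, so each of them extends a member of $\PP$. Therefore the
pairs of adjacent points which separate members of $\PP$ form an admissible set
$E$. We regard $\rho=\sigma_E$ as a substitution on $\PP$. By Lemma
\ref{lem:cut}, $(\sigma,\omega)\sim(\rho,\omega_E)$. The word of types of
$\omega_E$ equals $\omega'$ in $S_\tau$.

\emph{Step 2.} Let $\Q$ be the finite set of cones in $\K$ which are proper
prefixes of some $\varphi_eq$ with $q\in\PP$. A cone in $\K$ lies outside $\Q$
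exactly when it has the form $\varphi_e\beta$ with $\beta\in\K$, and then $e$
and $\beta$ are unique. We define a labelling $\ell:\K\to\Q$ by
\begin{equation*}
\ell(\alpha)=\alpha\quad(\alpha\in\Q),\qquad
\ell(\varphi_e\beta)=\ell(\beta)\quad(\beta\in\K).
\end{equation*}
The recursion terminates, since the image of a fixed cone cannot lie in the
image of $\varphi_\mu$ for arbitrarily long $\mu$. Call the extensions of a cone
by one edge its children. For $\alpha\in\Q$, let $\rho'(\alpha)$ be the list of
the labels of the children of $\alpha$. Since $\varphi_e$ maps children to
children, the labels of the children of any $\alpha\in\K$ form the word
$\rho'(\ell(\alpha))$. Moreover
\begin{equation}\label{eq:cover}
\ty(\rho'(\alpha))=\tau(\ty(\alpha)),\qquad\alpha\in\Q .
\end{equation}

To compare $\rho$ with $\rho'$, we define a rule for each letter of
$\PP\cup\Q$. A child of $\alpha\in\Q$ either lies in $\Q$ or equals some
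$\varphi_eq$ with $q\in\PP$. We send $\alpha$ to the list of its children, where
$\varphi_eq$ is written as $q$. A cone $p\in\PP\setminus\Q$ equals some
$\varphi_eq$ with $q\in\PP$, and we send $p$ to $q$. Eliminating the letters of
$\Q\setminus\PP$ gives $\rho$. Eliminating the letters of $\PP\setminus\Q$ gives
$\rho'$. Hence $(\rho,\omega_E)\sim(\rho',\ell(\omega_E))$, and the word of
types of the root has not changed.

\emph{Step 3.} We claim that there is $n$ such that
\begin{equation}\label{eq:sync}
\rho'^{\,n}(\alpha)=\rho'^{\,n}(\alpha')\qquad
\text{for all }\alpha,\alpha'\in\Q\text{ of the same type.}
\end{equation}
The $\tau$-map $\alpha'\alpha^{-1}$ is a $\sigma$-map. So it is a finite union of
maps $\varphi_{\mu'}\varphi_\mu^{-1}$. Let $\gamma$ be a sufficiently long
$\tau$-path from $\ty(\alpha)$. Then $\alpha\gamma$ lies in the domain of one of
these maps. By Lemma \ref{lem:basic} (ii) and Lemma \ref{lem:deep},
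$\beta=\varphi_\mu^{-1}\alpha\gamma$ is a cone in $\K$. We have
$\alpha\gamma=\varphi_\mu\beta$ and $\alpha'\gamma=\varphi_{\mu'}\beta$. Hence
$\ell(\alpha\gamma)=\ell(\alpha'\gamma)$, which proves \eqref{eq:sync}.

Suppose that there are two distinct letters of the same type. Choose such a pair
$\alpha,\alpha'$ for which the equality in \eqref{eq:sync} holds with the least
possible $n$. If $\rho'(\alpha)\ne\rho'(\alpha')$, then by \eqref{eq:cover} a
position at which these words differ gives a pair with smaller $n$. So
$\rho'(\alpha)=\rho'(\alpha')$, and we can amalgamate $\alpha$ and $\alpha'$.
This preserves \eqref{eq:cover}, \eqref{eq:sync} and the word of types of the
root. After finitely many amalgamations we reach the restriction of $\tau$ to a
nonempty set $\B_0$ of letters with $\tau(\B_0)\subset\B_0^+$.

\emph{Step 4.} Let $b$ be any letter of $\tau$, and let $b_0\in\B_0$. Since
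$S_\tau$ is a group, $b_0=bw$ in $S_\tau$ for some word $w$. By Lemma
\ref{lem:basic} (iii), every infinite path from $b$ has a common tail with a
path from $b_0$, and so it enters $\B_0$. Hence no cycle passes through a letter
outside $\B_0$. We can therefore add these letters one at a time by (I), and we
arrive at $\tau$. The root equals $\omega'$ in $S_\tau$, so the moves (III) turn
it into $\omega'$.
\end{proof}

A rooted substitution and its mirror image have isomorphic groups. So Lemmas
\ref{lem:mirror}, \ref{lem:invariance}, \ref{lem:spatial} and Proposition
\ref{prop:decomp} give the following theorem.

\begin{theorem}\label{thm:moves}
Let $(\sigma,\omega)$ and $(\tau,\omega')$ be homogeneous. The following
conditions are equivalent.
\begin{enumerate}
\item $T(\sigma,\omega)\cong T(\tau,\omega')$.
\item $(\sigma,\omega)\sim(\tau,\omega')$ or
$(\sigma,\omega)\sim(\tau^{\rev},\omega'^{\,\rev})$.
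\end{enumerate}
If they hold, then $P_\sigma\approx P_\tau$.
\end{theorem}

\section{A realization of balanced presentations by matrices}

The move (II) applies a relation to a positive word, whereas the move (E) uses
inverses freely. In this section we construct substitutions in which one rule
supplies all inverses while the other rules are being changed.

Let $\B=\{b_1,b_2,\dots,b_k\}$ with $k\ge2$. The Zimin words are defined by
$Z_1=b_1$ and $Z_{j+1}=Z_jb_{j+1}Z_j$. We write $Z_\B=Z_k$. In any monoid, if a
product $UVU$ is invertible, then $U$ has a left and a right inverse, so that
$U$ and $V$ are invertible. By induction, if $Z_\B VZ_\B$ is invertible, then so
are $V$ and all letters of $\B$.

Take one more letter $z$, and put $W_0=Z_2zZ_2$. A \emph{scheme} on $\B$ is a
family $t=(t_b)_{b\in\B}$ of words, possibly empty, over $\B\cup\{z\}$. It
determines the monoid relations
\begin{equation}\label{eq:rel}
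W_0=1,\qquad b=z\,t_b\,z\quad(b\in\B).
\end{equation}
We call $b=zt_bz$ the relation of $b$. The relation $W_0=1$ is imposed in all
monoids below. It makes $b_1,b_2$ and $z$ invertible. In $\mathbb{F}(\B)$ we
read $z$ as $Z_2^{-2}$, and we define a balanced presentation $R(t)$ on $\B$ by
\begin{equation*}
r_b(t)=z\,t_b\,z\,b^{-1},\qquad b\in\B .
\end{equation*}
For $i=1,2$, we call $t_{b_i}$ \emph{full} if the monoid defined by $W_0=1$ and
the relation of $b_i$ is a group. A word of the form $Z_\B VZ_\B$ is full. The
scheme is \emph{good} if both $t_{b_1}$ and $t_{b_2}$ are full. We will often
use the following remark. If a monoid given by some of the relations
\eqref{eq:rel} is a group, then it is the group with the same presentation, and
each of its elements is represented by a word of the form $Z_\B VZ_\B$.

We now attach to $t$ a substitution $\sigma_t$ on $\B\cup\{s\}$, where $s$ is a
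new letter. For a word $c_1\cdots c_m$ over $\B\cup\{z\}$, let
$\theta(c_1\cdots c_m)$ be the word $s\,c_1\,s\,c_2\,s\cdots s\,c_m\,s$ with all
letters $z$ erased. Thus $\theta$ sends the empty word to $s$, and
\begin{equation}\label{eq:theta}
\theta(wbw')=\theta(w)\,b\,\theta(w')\quad(b\in\B),\qquad
\theta(wzw')=\theta(w)\theta(w').
\end{equation}
We define
\begin{equation*}
\sigma_t(s)=\theta(W_0),\qquad\sigma_t(b)=\theta(t_b)\quad(b\in\B).
\end{equation*}
All these words begin with $s$, and $|\sigma_t(s)|>1$, so \eqref{eq:nondeg}
holds. We write $t\sim t'$ if $(\sigma_t,s)\sim(\sigma_{t'},s)$.

Replacing $b$ by $zt_bz$ in a word $w$ replaces a letter $b$ of $\theta(w)$ by
$\sigma_t(b)$, by \eqref{eq:theta}. Inserting $W_0$ into $w$ replaces a letter
$s$ of $\theta(w)$ by $\sigma_t(s)$. This observation gives the next two lemmas.

\begin{lemma}\label{lem:change}
Suppose that $t'$ differs from $t$ only at $b$, and that $t'_b=t_b$ in the
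monoid defined by $W_0=1$ and the relations of the letters other than $b$. Then
$t\sim t'$.
\end{lemma}
\begin{proof}
Each application of one of these relations to $t_b$ is a move (II), or its
inverse, applied to $\sigma_t(b)$.
\end{proof}

\begin{lemma}\label{lem:model}
If $t$ is good, then $S_{\sigma_t}$ is a group and
$P_{\sigma_t}\approx R(t)^-$. If moreover $b_1=b_2=1$ in the group presented by
$R(t)$, then $s=1$ in $S_{\sigma_t}$, and the letters of $\B$ satisfy the
relators of $R(t)$ in $S_{\sigma_t}$.
\end{lemma}
\begin{proof}
The monoid $M$ defined by \eqref{eq:rel} is the group presented by $R(t)$, and
$\theta$ induces a map $M\to S_{\sigma_t}$. By \eqref{eq:theta}, this map is a
homomorphism for the group law $w*w'=wzw'$ on $M$. Its image contains every
letter. So $S_{\sigma_t}$ is a group. If $b_1=b_2=1$ in $M$, then $z=1$. In this
case $\theta$ is a homomorphism for the usual law, with $\theta(1)=s$ and
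$\theta(b)=\theta(t_b)=b$.

In $P_{\sigma_t}$, rename $s$ as $z$ and substitute $z^{-1}b$ for every
$b\in\B$. Then $\theta(w)$ becomes $wz$. The relator of $z$ becomes $W_0$, and
the relator of $b$ becomes a conjugate of $zt_bzb^{-1}$. The word $W_0$ is
conjugate to the inverse of $Z_2^{-2}z^{-1}$. We invert this relator, conjugate
it, and use it to remove $z$. Lemma \ref{lem:AC} gives
$P_{\sigma_t}\approx R(t)^-$.
\end{proof}

\begin{lemma}\label{lem:E}
Suppose that $t_{b_i}$ is full, and put
$G=\langle\B\mid r_{b_i}(t)\rangle$. Let $(r'_b)_{b\ne b_i}$ be a family in $G$
which is obtained from $(r_b(t))_{b\ne b_i}$ by moves \textup{(E)} in $G$. Then
there is a scheme $t'$ with $t'_{b_i}=t_{b_i}$ and $r_b(t')=r'_b$ in $G$ for
$b\ne b_i$. Every such scheme satisfies $t'\sim t$.
\end{lemma}
\begin{proof}
Every element of $G$ is represented by a positive word. So each family along the
sequence of moves is represented by a scheme, and we may change one word at a
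time. Suppose that the word of $b\ne b_i$ is changed, either by a move (E) or to
another representative. The old and the new word are equal in the group defined
by the relators other than $r_b$. As $t_{b_i}$ is full, this group is the monoid
of Lemma \ref{lem:change}.
\end{proof}

We say that two presentations are \emph{\textup{(E)}-equivalent} if they are
related by moves (E) alone.

\begin{lemma}\label{lem:S}
Let $t$ be a good scheme on $\B$, and let $R'$ be obtained from $R(t)$ by adding
a generator $u$ with the relator $wu^{-1}$. Then there is a good scheme
$t'\sim t$ on $\B\cup\{u\}$ such that $R(t')$ is \textup{(E)}-equivalent to
$R'$. We may assume that $t'_{b_1}$ contains every letter of $\B\cup\{u\}$.
\end{lemma}
\begin{proof}
Choose a word $t_u$ over $\B\cup\{z\}$ such that $zt_uz=w$ in
$\langle\B\mid r_{b_1}(t)\rangle$, and add the letter $u$ by the move (I). The
relations of $b_1$ and $u$ make all letters invertible. Put
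$Z'=Z_{\B\cup\{u\}}$. By Lemma \ref{lem:change} we may replace $t_{b_2}$ by a
word $Z'VZ'$ which equals it modulo these two relations. This word is full for
the larger alphabet. Using it, we replace $t_{b_1}$ by a word $Z'V'Z'$ in the
same way. All these changes act on the relators by moves (E).
\end{proof}

Now let $R=(r_b)_{b\in\B}$ be an arbitrary balanced presentation on $\B$. We
define its \emph{standard schemes}, whose alphabet is $\B\cup\{y\}$ for a new
letter $y$. Put $t_{b_1}=Z_\B\,y\,Z_\B$. This word is full. Its relator is
\begin{equation*}
W=\xi y\eta,\qquad\text{where }\xi=zZ_\B,\quad\eta=Z_\B zb_1^{-1}
\in\mathbb{F}(\B).
\end{equation*}
Put $\delta=(\eta\xi)^{-1}y^{-1}$, so that $W=\xi\delta^{-1}\xi^{-1}$. The group
$\langle\B\cup\{y\}\mid W\rangle$ is $\mathbb{F}(\B)$. We choose the remaining
words so that in this group
\begin{equation}\label{eq:standard}
r_y(t)=\xi^{-1}r_{b_1}\xi,\qquad r_b(t)=r_b\quad(b\in\B,\ b\ne b_1),
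\end{equation}
and so that $t_{b_2}$ is full. A standard scheme is good. By Lemma \ref{lem:AC}
(i) with $g=\xi^{-1}$, its presentation $R(t)$ is (E)-equivalent to $R$ with the
generator $y$ and the relator $\delta$ added. By Lemma \ref{lem:E}, the class of
$t$ under $\sim$ does not depend on the choice of the words, and it depends only
on the (E)-equivalence class of $R$.

\begin{lemma}\label{lem:standard}
A good scheme $t$ is equivalent to the standard schemes of $R(t)$.
\end{lemma}
\begin{proof}
Write $r_b=r_b(t)$. As in the first two steps of the proof of Lemma \ref{lem:S},
add the letter $y$ with a relator congruent to $\delta$ modulo $r_{b_1}$, and
make $t_{b_2}$ full for $\B\cup\{y\}$. The new relator $r'_{b_2}$ is congruent
to $r_{b_2}$ modulo $r_{b_1}$ and $\delta$.

We apply Lemma \ref{lem:E} with $i=2$. One move (E) turns the relator of $y$
into $\delta$. By Lemma \ref{lem:AC} (i), three more moves turn the pair
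$(r_{b_1},\delta)$ into $(W,\ \xi^{-1}r_{b_1}\xi)$. So $t$ is equivalent to a
scheme in which the word of $b_1$ is $Z_\B yZ_\B$, the relator of $b_2$ is
$r'_{b_2}$, and the relator of $y$ is congruent to $\xi^{-1}r_{b_1}\xi$ modulo
$r'_{b_2}$. The other relators have not changed.

Next we apply Lemma \ref{lem:E} with $i=1$, so that we work in
$\mathbb{F}(\B)$, where $\delta=1$. One move (E) turns the relator of $y$ into
$\xi^{-1}r_{b_1}\xi$. A second move turns $r'_{b_2}$ into $r_{b_2}$. We have
reached \eqref{eq:standard}.
\end{proof}

For a balanced presentation $P$, let $P^+$ be obtained by adding two new
generators $b_1,b_2$ with the relators $r_{b_1}=b_1$ and $r_{b_2}=b_2^{-1}$.
Then $P^+\approx P^-$.

\begin{proposition}\label{prop:suff}
If $P\approx Q$, then the standard schemes of $P^+$ and $Q^+$ are equivalent.
\end{proposition}
\begin{proof}
We already know this for a move (E). Suppose that $Q$ is obtained from $P$ by a
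move (S) which adds $u$. Let $t$ and $t'$ be standard schemes of $P^+$ and
$Q^+$, with distinct new letters $y$ and $y'$ and corresponding relators
$\delta$ and $\delta'$. Let $R$ be the presentation $Q^+$ with both $(y,\delta)$
and $(y',\delta')$ added. Up to (E)-equivalence, $R$ is obtained from $R(t)$ by
two moves (S), and from $R(t')$ by one. By Lemma \ref{lem:S}, $t$ and $t'$ are
equivalent to good schemes whose presentations are (E)-equivalent to $R$. By
Lemma \ref{lem:standard}, both are equivalent to the standard schemes of $R$.
The same argument without $u$ shows that the numbering of the generators of $P$
is irrelevant.
\end{proof}

It remains to pass to a matrix. Let $t$ be a standard scheme of $P^+$. By Lemma
\ref{lem:S}, we add one more letter, defined as the inverse of the product of
the letters of the scheme. Let $\sigma$ be the substitution of the resulting
good scheme, and let $\omega$ be the list of all its letters, starting with $s$
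and ending with the added letter. By Lemma \ref{lem:model}, $S_\sigma$ is a
group, $\omega=s=1$ in $S_\sigma$, and $P_\sigma\approx(P^+)^-\approx P$. In
particular
\begin{equation}\label{eq:root}
(\sigma,\omega)\sim(\sigma,s)\sim(\sigma_t,s).
\end{equation}
The graph of $\sigma$ is strongly connected, because every letter leads to $s$,
the letter $s$ leads to $b_1$, and $b_1$ leads to every letter.

Order the edges $(a,i)$ of $\sigma$ lexicographically, using the order of the
letters in $\omega$. Define $A(P)(e,e')=1$ if $e'$ starts where $e$ ends, and
$A(P)(e,e')=0$ otherwise. This matrix is irreducible and is not a permutation
matrix. Its rooted substitution is $(\sigma_E,\omega_E)$, where $E$ consists of
all pairs which separate the images of two maps $\varphi_e$. By Lemma
\ref{lem:cut} it is equivalent to $(\sigma,\omega)$. Elementary moves preserve
the semigroup and the class of the root, so $A(P)$ is homogeneous.

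\begin{theorem}\label{thm:main}
The homogeneous matrix $A(P)$ can be computed from $P$, and
$P_{A(P)}\approx P$. For balanced presentations $P$ and $Q$, the following
conditions are equivalent.
\begin{enumerate}
\item $P\approx Q$.
\item $A(P)$ and $A(Q)$ are related by elementary moves.
\item $T_{A(P)}\cong T_{A(Q)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Each choice in the construction is the choice of a word of a given form which
represents a given element of a finitely presented group. Such a word exists, so
it can be found by enumerating the words and the consequences of the relators.
Lemma \ref{lem:invariance} gives $P_{A(P)}\approx P_\sigma\approx P$.

The implication (i)$\Rightarrow$(ii) follows from Proposition \ref{prop:suff}
and \eqref{eq:root}. The implication (ii)$\Rightarrow$(iii) is Lemma
\ref{lem:invariance}. The implication (iii)$\Rightarrow$(i) follows from Theorem
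\ref{thm:moves}.
\end{proof}

\section{Simple groups and the Andrews--Curtis conjecture}

We first treat presentations of the trivial group.

\begin{proposition}\label{prop:simple}
Let $\sigma$ be a substitution such that $S_\sigma$ is the trivial group, and
let $s$ be a letter. Then $G=T(\sigma,s)$ is simple and of type $F_\infty$.
\end{proposition}
\begin{proof}
Any two arcs are related by an order preserving $\sigma$-map. The group
$H=F(\sigma,s)$ is the diagram group of $\langle\A\mid a=\sigma(a)\rangle$ with
base $s$ (\cite{GS97}). Indeed, a reduced diagram over this presentation is a
pair of forests with the same word of leaves, and by Lemma \ref{lem:basic} (i)
it acts trivially only if it is trivial. D. Farley proved that a diagram group
over a finite presentation of a finite semigroup is of type $F_\infty$
(\cite{Farley}). The group $G$ acts on the full simplex spanned by the gaps. It
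is transitive on the faces with $k$ vertices, and their stabilizers contain
$H^k$ with finite index. By Brown's criterion \cite{Brown}, $G$ is of type
$F_\infty$.

The group $G$ is generated by elements supported in arcs. To see this, let
$\gamma\in G$, and take an arc $I$ so small that $I\cup\gamma(I)$ lies in the
interior of an arc. An element $\gamma'$ supported in the latter arc agrees with
$\gamma$ on $I$, and $\gamma'^{-1}\gamma$ is supported in $I^c$.

We show that $G$ is perfect. Let $\chi$ be a homomorphism from $G$ to an abelian
group. Fix order preserving $\sigma$-maps $m$ from $X_{ss}$ onto $X_s$, and
$j_a$ from $X_a$ onto $X_s$. Iterating $m$ gives binary subdivisions of $X_s$,
and hence a homomorphism from Thompson's group $T$ to $G$. Since $T$ is perfect
(\cite{CFP}), $\chi$ vanishes on its image. For a word $w$, let
$J_w:X_w\to X_s$ be given by the maps $j_a$, followed by a fixed iterate of $m$
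which depends only on $|w|$. An element $k\in H$ can be transplanted to any arc.
By Lemma \ref{lem:homog} (ii) all its transplants are conjugate in $G$, so they
have a common value $\chi'(k)$ under $\chi$.

Put $k_a=J_{\sigma(a)}j_a^{-1}\in H$, where we identify $X_a$ with
$X_{\sigma(a)}$. Let $|w|\ge2$, and let $w'$ be obtained by replacing a letter
$a$ of $w$ by $\sigma(a)$. Identify $X_w$ with $X_{w'}$. Then $J_{w'}J_w^{-1}$
is the product of an element of the image of $T$ and a transplant of $k_a$, so
its value under $\chi$ is $\chi'(k_a)$. An element supported in an arc is
conjugate to $J_{ss}(\id\sqcup k)J_{ss}^{-1}$ for some $k\in H$. The map $k$ is
given by a sequence of such replacements and their inverses, leading from $s$ to
$s$. Hence $\chi'(k)=\sum_an_a\chi'(k_a)$, where $n_a$ is the net number of
replacements of $a$. Counting letters gives $\sum_an_a(\sigma(a)-a)=0$ in
$\Z^{\A}$. Since $d(P_\sigma)=\pm1$, all $n_a$ vanish. Thus $\chi=0$.

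Finally let $K$ be a normal subgroup which contains an element $\gamma\ne1$.
Choose an arc $I$ disjoint from $\gamma(I)$. If $k$ and $l$ are supported in
$I$, then $[k,l]=[[k,\gamma],l]\in K$. All arcs are conjugate, so two elements
supported in a common arc commute modulo $K$. Now let $k$ and $l$ be supported
in two arbitrary arcs. Conjugating $k$ inside a slightly larger arc does not
change it modulo $K$. In this way we can make its support so small that $k$ and
$l$ are supported in a common arc. So $G/K$ is abelian, and $K=G$.
\end{proof}

\begin{theorem}\label{thm:AC}
For every balanced presentation $P$ of the trivial group, $T_{A(P)}$ is a simple
group of type $F_\infty$. The following conditions are equivalent, where $P$ and
$Q$ range over the balanced presentations of the trivial group.
\begin{enumerate}
\item The stable Andrews--Curtis conjecture is true.
\item The groups $T_{A(P)}$ form exactly two isomorphism classes.
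\item $\Gamma_{A(P)}\cong\Gamma_{A(Q)}$ implies $T_{A(P)}\cong T_{A(Q)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Proposition \ref{prop:simple} and
\eqref{eq:root}. We have $d(P)=\pm1$, and both values occur. By Lemma
\ref{lem:AC} (iv), the conjecture says that $d(P)=d(Q)$ implies $P\approx Q$. By
Theorem \ref{thm:main}, this is equivalent to (ii). Since
$\det(\id-A(P))=d(P)=\pm1$, Theorem \ref{thm:known} shows that
$\Gamma_{A(P)}\cong\Gamma_{A(Q)}$ if and only if $d(P)=d(Q)$. So the conjecture
is also equivalent to (iii).
\end{proof}

Thompson's group $T$ is $T(\sigma,x)$ for $\sigma(x)=xx$, and here
$P_\sigma=\langle x\mid x\rangle$. The next proposition, applied to this
presentation, shows that the last assertion of Theorem \ref{thm:moves} has no
converse in general.

\begin{proposition}\label{prop:notT}
No group $T_{A(P)}$ is isomorphic to Thompson's group $T$.
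\end{proposition}
\begin{proof}
M. G. Brin proved that the outer automorphism group of $T$ has order two
(\cite{Brin}). It is generated by a reflection. So every orientation preserving
homeomorphism of the circle which normalizes $T$ belongs to $T$. By Rubin's
theorem, it suffices to find an order preserving homeomorphism of $X_s$ which
normalizes $T(\sigma_t,s)$ and is not a $\sigma_t$-map.

By Lemma \ref{lem:change} we may assume that $t_{b_1}=W_0V$. Applying (II) to
the first letter of $\sigma_t(b_1)$ turns $t_{b_1}$ into $W_0W_0V$. Then we
remove the second copy of $W_0$ by the inverse of (II), and we are back at
$\sigma_t$. By Lemma \ref{lem:invariance}, these two moves give an order
preserving homeomorphism $h$ which normalizes $T(\sigma_t,s)$. The second letter
of $\theta(W_0)$ is $b_1$, and $h$ sends the paths which eventually repeat the
cycle $(b_1,1)(s,2)$ to paths which eventually repeat the loop $(b_1,2)$. A
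$\sigma_t$-map preserves the tail of every path, so $h$ is not a
$\sigma_t$-map.
\end{proof}

We end with the decision problem. The proof uses the device of adding trivial
relators which goes back to A. A. Markov \cite{Markov}.

\begin{theorem}\label{thm:undec}
There is a homogeneous matrix $B$ such that no algorithm decides, for a given
homogeneous matrix $A$, whether $T_A\cong T_B$.
\end{theorem}
\begin{proof}
By the construction of Adian and Rabin (see \cite{Miller}), there are integers
$m,n\ge1$ and a computable sequence of presentations
$G_k=\langle x_1,\dots,x_m\mid r_1,\dots,r_n\rangle$ such that no algorithm
decides for which $k$ the group $G_k$ is trivial. Let $P_k$ be obtained by adding
$n$ generators $y_1,\dots,y_n$ and $m$ empty relators. It is a balanced
presentation of the free product of $G_k$ with a free group of rank $n$. Let $Q$
have the generators $y_1,\dots,y_n$ and $n$ empty relators, and put $B=A(Q)$.

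If $G_k$ is trivial, then moves (E) turn the $m$ empty relators into
$x_1,\dots,x_m$, and then turn $r_1,\dots,r_n$ into empty relators. So $P_k$ is
stably Andrews--Curtis equivalent to $Q$. Inverting an empty relator shows that
$Q^-\approx Q$. Hence $P_k\approx Q$. If $G_k$ is not trivial, then by Grushko's
theorem $P_k$ and $Q$ present different groups. By Theorem \ref{thm:main},
$T_{A(P_k)}\cong T_B$ if and only if $G_k$ is trivial.
\end{proof}

\end{document}
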